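\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]%
  {\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]}%
  {\hspace*{\fill}$\square$\end{trivlist}}

\newcommand{\Cat}[1]{\mathbf{#1}}
\newcommand{\KSub}{\mathrm{KSub}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\effect}[1]{\mathfrak{E}(#1)}
\newcommand{\downset}{\mathop{\downarrow}\!}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

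\title{Tensor Products, Dagger Kernel Categories \\
       and the Logic of Hilbert Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every orthomodular lattice is a lattice of kernels in a dagger kernel
category. This paper shows what changes when systems can be combined.
Each kernel lattice of a monoidal dagger kernel category embeds in the
projection lattice of a Rickart $*$-ring. An orthomodular lattice that
can be combined with all finite-dimensional quantum systems satisfies
every identity of the lattice of closed subspaces of Hilbert space.
The identities that hold in all dagger compact categories with dagger
kernels are exactly those of finite-dimensional Hilbert spaces; in
particular, compactness implies the modular law. No atoms, states,
biproducts or completeness properties are assumed.
\end{abstract}

\section{Introduction}\label{IntroSec}

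The quantum logic of Birkhoff and von Neumann~\cite{BirkhoffN36}
abstracts from the lattice $\Lat(H)$ of closed subspaces of a Hilbert
space $H$. Categorical quantum mechanics~\cite{AbramskyC04} abstracts
from the tensor product. The two meet in dagger kernel
categories~\cite{HeunenJ10}, where the kernels into an object $X$ form
an orthomodular lattice $\KSub(X)$. Jacobs~\cite{Jacobs09} proved that
all orthomodular lattices occur in this way, within a single category
$\Cat{OMLatGal}$, and asked whether that category has tensors with
which to describe compound systems.

His question touches on two old difficulties. Orthomodular lattices
have no satisfactory tensor product~\cite{RandallF79}. They are also
too general for Hilbert space: $\Lat(H)$ satisfies many further
identities, such as the orthoarguesian laws and the equations of
Godowski and Mayet~\cite{Godowski81,MegillP00,Mayet06}, and the
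description of all of them is a long-standing concern,
see~\cite{HardingW21}. We show that the first difficulty explains the
second completely. The additional identities are precisely the
equational obstructions to forming compound systems with ordinary
quantum systems. There are three main theorems.
\begin{enumerate}
\item[(1)] \emph{Tensors force linearity.} If each finite subset of an
  orthomodular lattice commutes with a copy of the six-element lattice
  $\mathrm{MO}_2$, then the lattice is the projection lattice of a
  Rickart $*$-ring (Theorem~\ref{RingThm}). As a result, every kernel
  lattice of a monoidal dagger kernel category embeds in such a
  projection lattice.

\item[(2)] \emph{Hilbert space is complete for compound systems.} An
  identity holds in $\Lat(\ell^2)$ if and only if it holds in every
  orthomodular lattice that, for each $n$, commutes with a copy of
  $\Lat(\CC^n)$ inside some larger orthomodular lattice
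  (Theorem~\ref{HilbertThm}).

\item[(3)] \emph{Finite-dimensional Hilbert spaces are complete for
  compact categories.} An identity holds in the kernel lattices of all
  dagger compact categories with dagger kernels if and only if it
  holds in all $\Lat(\CC^n)$ (Theorem~\ref{CompactThm}).
\end{enumerate}

By~(3), the structure used in~\cite{AbramskyC04} to describe
teleportation implies, once kernels are present, the modular law
postulated in~\cite{BirkhoffN36}. By Herrmann's
theorem~\cite{Herrmann10} it also follows that the equational logic of
these categories is decidable. For arbitrary orthomodular lattices,
and hence for arbitrary dagger kernel categories, a recent
preprint~\cite{Higuchi26} proves undecidability.

The closest earlier results known to us are the following.
\begin{itemize}
\item Von Neumann's coordinatisation theorem~\cite{Neumann60} produces
  a ring from a lattice, but assumes modularity. The work of
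  Matolcsi~\cite{Matolcsi75} and of Aerts and
  Daubechies~\cite{AertsD78} on compound systems starts from Hilbert
  lattices. The axioms of Heunen and Kornell~\cite{HeunenK22} determine
  the whole category of Hilbert spaces, and include biproducts, a
  simple generator and directed colimits. Here addition has to be
  derived.

\item Selinger~\cite{Selinger12} proved that finite-dimensional Hilbert
  spaces are complete for equations between morphisms of dagger
  compact categories. That language has no kernels; point~(3) is a
  counterpart for the propositional logic.

\item B\'erczi, Geh\'er, Imolay, Lov\'asz, Padr\'o and
  Schwarcz~\cite{BercziEtAl25} proved that a connected matroid is
  representable over a division ring if and only if it has iterated
  tensor products with the three-point line. Their theorem suggested
  point~(1), and tensor powers of the three-point line appear in our
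  proof too. Their argument rests on a rank function, which is not
  available here.
\end{itemize}

Section~\ref{PrelimSec} collects the background.
Sections~\ref{RingSec}, \ref{HilbertSec} and~\ref{CompactSec} prove
(1), (2) and~(3) in turn; the last two of these sections are
independent of each other. Section~\ref{ConclusionSec} lists some
questions that remain.

\section{Lattices, categories and rings}\label{PrelimSec}

We refer to~\cite{Kalmbach83} for orthomodular lattices. Subalgebras
and homomorphisms respect $0,1,\wedge,\vee,\perp$. We write $x\perp y$
for $x\leq y^\perp$, and say that $p$ commutes with $q$ if
$p=(p\wedge q)\vee(p\wedge q^\perp)$. This relation is symmetric, and
the elements commuting with a given set form a subalgebra. Three
elements satisfy the distributive laws if one commutes with the other
two.

An identity $s_1=s_2$ is equivalent to
$(s_1\vee s_2)\wedge(s_1\wedge s_2)^\perp=0$. By De Morgan's laws we
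therefore only need identities $t=0$ with $t$ a \emph{normal} term,
built by $\wedge$ and $\vee$ from literals $x_i$ and $x_i^\perp$.

\subsection{Words and qubits}

An element $p$ of an orthomodular lattice $N$ acts on $N$ by the Sasaki
projection $p(x)=p\wedge(p^\perp\vee x)$. A \emph{word}
$w=p_1\cdots p_n$ with letters in $N$ acts by composition, as an element
of the Foulis semigroup of $N$~\cite{Foulis60,Jacobs09}. The reversed
word is $w^\dag$. We write $u\equiv v$ if $u$ and $v$ act in the same
way. A word \emph{vanishes} if $w\equiv0$, that is, if $w(1)=0$. The
following standard rules are used throughout.
\begin{enumerate}
\item[(W1)] Words preserve finite joins, and $w(x)\perp y$ iff
  $x\perp w^\dag(y)$. In particular $w(x)=0$ iff $x\perp w^\dag(1)$,
  and $w^\dag w\equiv0$ implies $w\equiv0$.

\item[(W2)] Elements $p,q$ commute iff $p(q)\leq q$, and then
  $pq\equiv qp\equiv p\wedge q$. So $w(x)=x\wedge w(1)$ if $x$ commutes
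  with the letters of $w$.

\item[(W3)] If $up^\perp v\equiv0$ then $upv\equiv uv$. If $uv\equiv0$
  then $upv\equiv up^\perp v$.
\end{enumerate}
For (W3), note that each of $x,p(x),p^\perp(x)$ lies below the join of
the other two. So if two of the words $yuvx$, $yupvx$, $yup^\perp vx$
vanish, then so does the third; and the action of a word $w$ is
determined by the pairs $x,y$ with $ywx\equiv0$.

\begin{definition}\label{QubitDef}
A \emph{qubit} in $N$ is a pair $(a,b)$ with
$$a\wedge b=a\wedge b^\perp=a^\perp\wedge b=a^\perp\wedge b^\perp=0.$$
We say that $N$ \emph{has ancillas} if for every finite subset of $N$
there is a qubit whose two elements commute with that subset.
\end{definition}

When $0\neq1$, a qubit generates a copy of $\mathrm{MO}_2$. It satisfies
$u(v)=u$ and $v(u)=v$ for $u\in\{a,a^\perp\}$ and $v\in\{b,b^\perp\}$.
By \emph{commuting qubits} $(a_1,b_1),\ldots,(a_n,b_n)$ we mean that
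elements with different indices commute. Their \emph{basis elements}
are the $2^n$ meets $e_1\wedge\cdots\wedge e_n$ with
$e_k\in\{a_k,a_k^\perp\}$. These are pairwise orthogonal, with join $1$.

\begin{lemma}\label{FaithfulLem}
Let $x$ commute with commuting qubits $(a_k,b_k)$, and let
$r_k\in\{a_k,a_k^\perp,b_k,b_k^\perp\}$. If
$x\wedge r_1\wedge\cdots\wedge r_n=0$ then $x=0$.
\end{lemma}

\begin{proof}
By induction and symmetry we may take one qubit $(a,b)$ with
$x\wedge a=0$. Then $x\leq a^\perp$, so that
$x=(x\wedge b)\vee(x\wedge b^\perp)=0$.
\end{proof}

\subsection{Dagger kernel categories with tensors}

In a dagger kernel category~\cite{HeunenJ10} one has a dagger, a zero
object, and for each map a kernel $k$ with $k^\dag\circ k=\id$. Our
categories are locally small. We use the following facts
from~\cite{HeunenJ10,Jacobs09}. The kernels into $X$ form an
orthomodular lattice $\KSub(X)$, in which $k^\perp=\ker(k^\dag)$ and
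$k\wedge l=k\circ\ker(\coker(l)\circ k)$. A kernel $k\colon K\to X$
induces $\KSub(K)\cong\downset k$. Every map factors as a zero-epi
followed by a kernel, its image; here $e$ is zero-epi if $g\circ e=0$
implies $g=0$. Finally, $p(k)$ is the image of $\effect{p}\circ k$,
where $\effect{p}=p\circ p^\dag$, and similarly for longer words.

\begin{definition}\label{MonoidalDef}
A \emph{monoidal dagger kernel category} is a dagger kernel category
with a monoidal structure such that
$(f\otimes g)^\dag=f^\dag\otimes g^\dag$, the coherence maps are
unitary, and:
\begin{enumerate}
\item[(M1)] the functors $X\otimes-$ and $-\otimes X$ preserve kernels;
\item[(M2)] $X\otimes X\cong0$ only if $X\cong0$.
\end{enumerate}
\end{definition}

Conditions like (M1) are studied in~\cite{Heunen12,Tull18}. Both (M1)
and (M2) are automatic in a dagger compact
category~\cite{AbramskyC04,Selinger07} with a zero object and dagger
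kernels. Indeed, there $X\otimes-$ is a right adjoint, and $X$ is a
retract of $X\otimes X^*\otimes X\cong X\otimes X\otimes X^*$.

By (M1) and the formulas above, $k\mapsto k\otimes\id$ is a homomorphism
$\KSub(X)\to\KSub(X\otimes Y)$. The kernels $k\otimes\id$ and
$\id\otimes l$ commute and have meet $k\otimes l$, because
$k\otimes\id=(k\otimes l)\vee(k\otimes l^\perp)$. Zero-epis are the maps
with zero cokernel, so they are closed under $\otimes$. Factoring
through the image, we see from (M2) that $f\neq0$ implies
$f^{\otimes n}\neq0$ for all $n$.

\begin{lemma}\label{FindQubitLem}
Let $t\colon T\to X$ be a non-zero kernel in a dagger kernel category.
Either some homomorphism $\KSub(X)\to\{0,1\}$ sends $t$ to $1$, or there
is a non-zero map $Q\to T$ where $\KSub(Q)$ contains a qubit.
\end{lemma}

\begin{proof}
For $p,q\in\KSub(X)$ the commutator
$$c=\big((p\wedge q)\vee(p\wedge q^\perp)\vee(p^\perp\wedge q)\vee
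(p^\perp\wedge q^\perp)\big)^\perp$$
commutes with $p$ and $q$, and $(p\wedge c,q\wedge c)$ is a qubit in
$\downset c$. Let $J$ be the lattice ideal generated by all $w(c)$, for
words $w$ and commutators $c$. It is closed under Sasaki projections,
and so it is the zero class of a congruence~\cite{Kalmbach83}. The
quotient is Boolean. Thus $t\notin J$ gives the first alternative. If
$t\in J$, then $t$ is not orthogonal to some $w(c)$. This $w(c)$ is the
image of a map $g\colon Q\to X$, where $Q$ is the domain of $c$, and
$t^\dag\circ g\neq0$.
\end{proof}

\subsection{Rickart $*$-rings}

A \emph{Rickart $*$-ring} is a ring $R$ with an involution, written
$\dag$, in which the right annihilator of each element is $kR$ for a
projection $k=k^\dag=k^2$. In other words, its multiplicative monoid is
a Foulis semigroup. We recall some basic facts
from~\cite{Berberian72}. One has $x^\dag x=0$ only if $x=0$. The
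projections form an orthomodular lattice, with $p^\perp=1-p$ and
$pR\cap qR=(p\wedge q)R$. Each $x$ has a right projection $\RP(x)$,
with $xy=0$ iff $\RP(x)y=0$, and a left projection
$\LP(x)=\RP(x^\dag)$. If $y$ and $y^\dag$ commute with $x$, then they
commute with $\RP(x)$. The projections commuting with $y$ and $y^\dag$
form a subalgebra of the projection lattice.

\emph{Matrix units} of size $n$ are elements $E_{ij}$, for
$1\leq i,j\leq n$, with $E_{ij}E_{kl}=\delta_{jk}E_{il}$ and
$E_{ij}^\dag=E_{ji}$. They are \emph{unital} if $\sum_iE_{ii}=1$. The
next lemma is an algebraic form of Douglas' factorisation
lemma~\cite{Douglas66}; a categorical form is due to
Di~Meglio~\cite{DiMeglio23}.

\begin{lemma}\label{DouglasLem}
Suppose $\sum_{i=1}^m w_i^\dag w_i=\sum_{j=1}^n d_j^\dag d_j$ in a
Rickart $*$-ring, with $n\geq0$. If matrix units of size at least $m+n$
commute with all $w_i$ and $d_j$, then
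$w_iE_{11}\in\sum_jE_{11}RE_{11}\,d_j$. If they are unital, then
$w_i\in\sum_jRd_j$.
\end{lemma}

\begin{proof}
Put $G=\sum_jd_jE_{m+j,1}$ and $H=\sum_iw_iE_{i1}$. Then
$(G+H)^\dag(G-H)=0$. So $\Pi=\LP(G+H)$ annihilates $G-H$, and
$2\Pi G=G+H$. Multiplying by $E_{1i}$ on the left gives
$w_iE_{11}=\sum_j2E_{1i}\Pi E_{m+j,1}\,d_j$. In the unital case use
$w_i=\sum_kE_{k1}w_iE_{11}E_{1k}$.
\end{proof}

\section{Orthomodular lattices and Rickart $*$-rings}\label{RingSec}

In the first two subsections $N$ is an orthomodular lattice with
ancillas, and $0\neq1$. We first show that commuting qubits obey the
incidence laws of linear algebra. We then use qubits to record the
outcomes of a sequence of measurements, which transfers these laws to
all of $N$.

\subsection{From qubits to projective geometries}

\begin{lemma}\label{CentralLem}
Let $(p,q)$ be a qubit, and let $G\subseteq N$ be generated by $p,q$ and
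finitely many elements commuting with both. Then $pq(x)=x$ for all
$x\in G$ with $x\leq p$.
\end{lemma}

\begin{proof}
Exchanging $q$ and $q^\perp$, it suffices to prove $pq^\perp(x)=x$.
Choose a qubit $(a,b)$ commuting with $G$, and consider the element and
the word
$$c=(p\wedge b)\vee(q\wedge b^\perp),\qquad h=a\,c\,a^\perp.$$
(In a Hilbert space $h$ is the operator $(p-q)\otimes aba^\perp$.) The
element $c$ is the meet of $q\vee b$ and $p\vee b^\perp$, which commute
since their complements are orthogonal. Hence $qcp\equiv qp$ and
$pcq\equiv pq$. As $aa^\perp\equiv0$, the words $qhp$ and $phq$ vanish.
Now $c^\perp=(p^\perp\wedge b)\vee(q^\perp\wedge b^\perp)$, and
$h\equiv ac^\perp a^\perp$ by (W3). So $q^\perp hp^\perp$ and
$p^\perp hq^\perp$ vanish as well. Thus
$$h(p)\leq q^\perp,\quad h^\dag(q^\perp)\leq p,\quad
h(q)\leq p^\perp,\quad h^\dag(p^\perp)\leq q.$$
By (W1) the elements $x$ with $h^\dag h(x)\leq x$ form a subalgebra. It
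contains $p$ and $q$, and by (W2) the other generators of $G$. So it
contains $G$.

Since $q^\perp b^\perp c\equiv0$ we have
$q^\perp c\equiv q^\perp bc\equiv q^\perp pb$. For $x\in G$ below $p$
this gives
$$h(x)=q^\perp h(x)=q^\perp p\,aba^\perp(x)=q^\perp(x)\wedge a.$$
Put $y=p\wedge x^\perp$. From $h^\dag h(x)\leq x$ we get
$h(x)\perp h(y)$, and so $q^\perp(x)\perp q^\perp(y)$ by
Lemma~\ref{FaithfulLem}. Hence $pq^\perp(x)\perp y$, that is,
$pq^\perp(x)\leq x$. Finally, let $z=x\wedge pq^\perp(x)^\perp$. Then
$z\perp q^\perp(z)$, so $q^\perp(z)=0$ and $z\leq p\wedge q=0$.
Orthomodularity gives $pq^\perp(x)=x$.
\end{proof}

\begin{lemma}\label{HatLem}
Let $G\subseteq N$ be generated by commuting qubits
$(a_1,b_1),\ldots,(a_n,b_n)$ and $(a,b)$. Let $e$ be a basis element of
the first $n$ qubits. Every $x\in G$ below $e$ has the form
$\hat x\wedge e$, with $\hat x\in G$ commuting with the first $n$
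qubits. If $x$ commutes with $(a,b)$, then so does $\hat x$.
\end{lemma}

\begin{proof}
We may assume $e=a_1\wedge\cdots\wedge a_n$. Write $(p,q)=(a_1,b_1)$ and
put $x_1=x\vee p^\perp q(x)$. This element commutes with $p$, and
$x_1\wedge p=x$. Lemma~\ref{CentralLem}, for the qubits $(q,p^\perp)$
and $(p,q)$, yields
$$q(x_1)=q(x)\vee qp^\perp(q(x))=q(x)\leq pq(x)\vee p^\perp q(x)=x_1.$$
So $x_1$ commutes with $q$. It also commutes with everything that
commutes with $x,p,q$, and $x_1\leq a_2\wedge\cdots\wedge a_n$. Repeat
the construction with $x_1$ and the second qubit, and so on, and take
$\hat x=x_n$.
\end{proof}

\begin{proposition}\label{GeometryProp}
The subalgebra $A\subseteq N$ generated by $n\geq2$ commuting qubits is
a subdirect product of ortholattices whose underlying lattices are
subspace lattices of vector spaces over division rings.
\end{proposition}

\begin{proof}
Adjoin a further commuting qubit $(a,b)$, obtaining $G$. It suffices to
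treat the image of $A$ in each subdirectly irreducible quotient of $G$.
The conclusion of Lemma~\ref{HatLem} passes to the quotient, where we
use its last sentence for elements lifted to $A$. So we now write $G$
for the quotient and $A$ for the image. The centre of $G$ is $\{0,1\}$.

Let $e$ be a basis element. It is non-zero by Lemma~\ref{FaithfulLem}.
For $x\in A$ below $e$ the element $\hat x$ is central in $G$, so $e$ is
an atom of $A$. If $\lambda$ is a non-vanishing word over $A$ that
begins and ends with $e$, then $\lambda(1)=e$, and therefore
\begin{equation}\label{ScalarEqn}
\lambda(x)=\lambda(\hat x)=\hat x\wedge\lambda(1)=x
\qquad\mbox{for all $x\in G$ below $e$.}
\end{equation}

We claim that $k=f(e)$ is zero or an atom of $A$, for each word $f$ over
$A$. Otherwise $k=u\vee v$ with non-zero orthogonal $u,v\in A$. For
words $g,h$ over $A$, form the ``controlled'' word $(g|h)$: write $g$
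with each letter $p$ replaced by $p\vee a^\perp$, followed by $h$ with
each letter $p$ replaced by $p\vee a$. Letters of the first kind commute
with letters of the second kind. Hence
$$(g_1|h_1)(g_2|h_2)\equiv(g_1g_2|h_1h_2),\qquad(g|g)\equiv g,\qquad
(u|v)\equiv c,$$
where $c=(u\wedge a)\vee(v\wedge a^\perp)$. The words
$\lambda=ef^\dag ufe$ and $\mu=ef^\dag vfe$ do not vanish, by (W1).
Since $(\lambda|e)(e|\lambda)\equiv\lambda$ and
$(e|\mu)(\mu|e)\equiv\mu$, equation~(\ref{ScalarEqn}) shows that
$(\lambda|e)$ and $(e|\mu)$ map $\downset e\subseteq G$ onto itself. So
does their product, which acts as $ef^\dag cfe$. Choose $x\leq e$ with
$ef^\dag cf(x)=e\wedge b^\perp$, and put $z=cf(x)$. Then $z\neq0$. As
$b$ commutes with $A$,
$$ef^\dag(b(z))=b(e\wedge b^\perp)=0,$$
so $b(z)\perp k$. But $z\leq c\leq k$ gives $b(z)\leq k$. Hence $b(z)=0$
and
$$z\leq c\wedge b^\perp=(u\wedge a\wedge b^\perp)\vee
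(v\wedge a^\perp\wedge b^\perp)=0.$$
This contradiction proves the claim.

Each $y\in A$ is the join of the elements $y(e)$, with $e$ a basis
element. So $A$ is atomistic, each atom has the form $y(e)$, and by the
claim Sasaki projections send atoms to atoms or zero. If $x\not\leq y$
is an atom, it follows that $y\vee x=y\vee y^\perp(x)$ covers $y$. Thus
$A$ is semimodular, and the basis elements show that its length is
$2^n$. Being self-dual, it is modular. It is directly indecomposable,
since a central element of $A$ is central in $G$. The Veblen--Young
theorem says that a directly indecomposable complemented modular lattice
of finite length at least $4$ is the subspace lattice of a vector space
over a division ring, see~\cite{Gratzer11}.
\end{proof}

For commuting qubits $(a_k,b_k)$, with $1\leq k\leq n$, we put
$$r_{k,0}=a_k,\quad r_{k,1}=b_k^\perp,\quad r_{k,*}=a_k^\perp,\qquad
\xi_0=(1,0),\quad\xi_1=(0,1),\quad\xi_*=(1,1).$$
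A sequence $z\in\{0,1,*\}^n$ then determines an element
$r_z=\bigwedge_kr_{k,z_k}$ of $N$ and a vector
$\xi_z=\bigotimes_k\xi_{z_k}$ in $(\ZZ^2)^{\otimes n}$.

\begin{corollary}\label{SpanCor}
Let $n\geq2$. If $\xi_z$ is an integer combination of the vectors
$\xi_y$, for $y\in Y\subseteq\{0,1,*\}^n$, then
$r_z\leq\bigvee_{y\in Y}r_y$.
\end{corollary}

\begin{proof}
By Proposition~\ref{GeometryProp} we may work with subspaces of a vector
space $V$. For fixed $k$ the three subspaces $r_{k,i}$ are pairwise
complementary. They identify $V$ with $\ZZ^2\otimes U$ so that
$r_{k,i}=\xi_i\otimes U$. This gives an action of $M_2(\ZZ)$ on $V$,
which commutes with each linear map preserving the three subspaces. One
such map is the idempotent with range $r_{l,j}$ and kernel
$r_{l,j}^\perp$, for $l\neq k$, because $r_{l,j}$ commutes with the
$r_{k,i}$. Hence the $k$-th action preserves the $r_{l,j}$, and so it
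commutes with the $l$-th action. Thus $V$ is a module over
$M_2(\ZZ)^{\otimes n}$, and has the form $(\ZZ^2)^{\otimes n}\otimes U_0$
with $r_y=\xi_y\otimes U_0$ for all $y$. The result follows.
\end{proof}

\subsection{From words to rings}

Let $\ZZ\langle N\rangle$ be the ring of integer combinations of words,
with involution $\dag$. Let $R_0(N)$ be its quotient by the relations
$$p+p^\perp=1\quad\mbox{for $p\in N$},\qquad\qquad
w=0\quad\mbox{for each vanishing word $w$.}$$
If $p\leq q$, then $pq^\perp$ and $q^\perp p$ vanish, so $pq=qp=p$ in
$R_0(N)$. In particular letters are projections. If $p$ and $q$ commute,
then $pq(p\wedge q)^\perp$ vanishes, so $pq=p\wedge q=qp$. Taking
complements, we see that orthogonal joins are sums. The main point is
that this ring does not collapse.

\begin{proposition}\label{ConservativeProp}
A word that is zero in $R_0(N)$ vanishes.
\end{proposition}

\begin{proof}
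Such a word $w$ is, in $\ZZ\langle N\rangle$, an integer combination of
vanishing words and of elements $upv+up^\perp v-uv$. Choose a word
$p_1\cdots p_n$, with $n\geq2$, that contains as subsequences $w$, these
vanishing words, and these words $upv$. For $z\in\{0,1,*\}^n$ let $w_z$
arise from $p_1\cdots p_n$ by keeping $p_k$, replacing it by
$p_k^\perp$, or deleting it, according as $z_k$ is $0$, $1$ or $*$. Let
$K\subseteq(\ZZ^2)^{\otimes n}$ be the subgroup generated by the $\xi_y$
for which $w_y$ vanishes.

The class of $\xi_z$ modulo $K$ depends only on the word $w_z$. To see
this, move the letters of $w_z$ one at a time, starting with the first,
to the leftmost positions at which the word can be spelled. One move
changes the entries $(*,j)$ at two positions into $(i,*)$, where all
entries in between are $*$, and where $i$ and $j$ spell the same letter.
In these two tensor factors the difference is
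$$\xi_i\otimes\xi_*-\xi_*\otimes\xi_j=
\xi_i\otimes\xi_{1-j}-\xi_{1-i}\otimes\xi_j.$$
Both terms on the right belong to words in which a letter is next to its
orthocomplement. So the difference lies in $K$.

The additive extension of $w_z\mapsto\xi_z+K$ kills the vanishing words.
It kills our elements $upv+up^\perp v-uv$ since $\xi_0+\xi_1=\xi_*$.
Therefore $w=w_z$ for some $z$ with $\xi_z\in K$.

Now take commuting qubits $(a_k,b_k)$ that commute with all $p_l$. Let
$F=F_1\cdots F_n$, where $F_k$ is the two-letter word
$(p_k\vee a_k^\perp)\,b_k$. By (W2) and (W3),
$$a_kF_k\equiv p_k\,a_kb_k,\qquad
b_k^\perp F_k\equiv p_k^\perp\,b_k^\perp a_kb_k,\qquad
a_k^\perp F_k\equiv a_k^\perp b_k.$$
The $k$-th qubit commutes with the letters of $F_l$ for $l\neq k$, so we
get $r_yF(1)=w_y(1)\wedge r_y$ for all $y$. By Lemma~\ref{FaithfulLem},
$w_y$ vanishes iff $r_y\perp F(1)$. Since $\xi_z\in K$,
Corollary~\ref{SpanCor} puts $r_z$ below a join of elements orthogonal
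to $F(1)$. Hence $w_z$ vanishes.
\end{proof}

An \emph{ancilla word} is a word $\gamma=\prod_{k=1}^ma_kb_ka_k^\perp$
formed from $m\geq0$ commuting qubits. It is \emph{fresh} for
$f\in\ZZ\langle N\rangle$ if these qubits commute with all letters of
$f$. Up to an ancilla word, every sum is a single word. The idea is that
of linear combinations of unitaries in quantum
algorithms~\cite{ChildsW12}.

\begin{lemma}\label{TestLem}
For each $f\in\ZZ\langle N\rangle$ there is an $m$ with the following
property. For every ancilla word $\gamma$ on $m$ qubits that is fresh
for $f$, there is a word $w$, over the subalgebra generated by the
letters of $f$ and $\gamma$, with $f\gamma=w$ in $R_0(N)$.
\end{lemma}

\begin{proof}
For words take $m=0$. All elements arise from words by repeated
subtraction. So suppose $f\gamma=u$ and $g\delta=v$, and let $(a,b)$ be
one more qubit, all qubits being fresh for $f,g$ and commuting with each
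other. Then $(f-g)\gamma\delta=u_1-v_1$ for the words $u_1=u\delta$ and
$v_1=v\gamma$. Replace each letter $p$ of $u_1$ by
$p\vee b^\perp=pb+b^\perp$, and each letter $p$ of $v_1$ by
$p\vee b=pb^\perp+b$. The product $c$ of the two new words equals
$u_1b+v_1b^\perp$. Since $ab^\perp a^\perp=-aba^\perp$, we get
$aca^\perp=(f-g)\gamma\delta\,aba^\perp$.
\end{proof}

We call such a pair $(\gamma,w)$ a \emph{test} for $f$.

\begin{lemma}\label{NullLem}
The following are equivalent for $f\in\ZZ\langle N\rangle$.
\begin{enumerate}
\item[(a)] $f\delta=0$ in $R_0(N)$ for some ancilla word $\delta$ that
  is fresh for $f$.
\item[(b)] For every test $(\gamma,w)$ for $f$, the word $w$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (b) implies (a). Assume (a), and let $(\gamma,w)$ be a test. If
$\gamma$ is fresh for $\delta$, then $w\delta=f\delta\gamma=0$. So $w$
vanishes, by Proposition~\ref{ConservativeProp} and
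Lemma~\ref{FaithfulLem}. In general, apply this first to a test
$(\gamma_1,w_1)$ with $\gamma_1$ fresh for both $\delta$ and $\gamma$.
It gives $f\gamma_1=0$, and then $\gamma_1$ can replace $\delta$.
\end{proof}

Call such an $f$ \emph{null}. By (b), the word $\delta$ in (a) can be
chosen fresh for finitely many further elements. It follows that the
null elements form an ideal. This ideal is closed under $\dag$ and
contains the relations of $R_0(N)$. We write $R(N)$ for the quotient.
Automorphisms of $N$ extend to $R(N)$, and Lemma~\ref{NullLem} gives:
\begin{enumerate}
\item[(N1)] a word is zero in $R(N)$ iff it vanishes;
\item[(N2)] if $\gamma$ is an ancilla word fresh for $f$, and
  $f\gamma=0$ in $R(N)$, then $f=0$ in $R(N)$.
\end{enumerate}

\begin{theorem}\label{RingThm}
If an orthomodular lattice $N$ has ancillas, then $R=R(N)$ is a Rickart
$*$-ring, and $p\mapsto p$ is an isomorphism from $N$ onto the lattice
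of all projections of $R$. For a word $w$ one has $\LP(w)=w(1)$.
\end{theorem}

\begin{proof}
We first show that the common right annihilator of finitely many words
$w_i$ is $kR$, where $k=\bigwedge_iw_i^\dag(1)^\perp$. Given $g$, take a
test $(\delta,v)$ for $g$ with $\delta$ fresh for all $w_i$. By (N1),
(N2) and (W1),
$$\forall i.\;w_ig=0\iff\forall i.\;w_iv\equiv0\iff v(1)\leq k
\iff k^\perp v\equiv0\iff k^\perp g=0.$$

Now let $f$ be arbitrary, with a test $(\gamma,w)$ on qubits
$(a_1,b_1),\ldots,(a_m,b_m)$. For a basis element $e$ put
$\gamma_e=b_1\cdots b_m\,e$. Then $(\gamma\gamma_e)^\dag(1)=e$, so
$\gamma\gamma_e$ and $e$ have the same right annihilator. The basis
elements sum to $1$, and $\gamma\gamma_ef=w\gamma_e$. Hence
$$fg=0\iff\forall e.\;efg=0\iff\forall e.\;w\gamma_e\,g=0.$$
So the right annihilator of $f$ is $kR$ for some $k\in N$, and $R$ is a
Rickart $*$-ring. If $f$ is a projection, then $(1-f)R=kR$ and
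$f=k^\perp$. Thus every projection comes from $N$. Finally $pq^\perp=0$
iff $p\leq q$, by (N1).
\end{proof}

\subsection{From monoidal categories to rings}

\begin{corollary}\label{MonoidalCor}
In a monoidal dagger kernel category, each lattice $\KSub(X)$ embeds in
the projection lattice of a Rickart $*$-ring.
\end{corollary}

\begin{proof}
Rickart $*$-rings are closed under products. So it suffices to find, for
each non-zero kernel $t\colon T\to X$, a homomorphism into a projection
lattice that does not kill $t$. Since $\{0,1\}$ is a projection lattice,
we may assume a non-zero map $f\colon Q\to T$ as in
Lemma~\ref{FindQubitLem}. The colimit of the lattices
$\KSub(X\otimes Q^{\otimes n})$ has ancillas. In it $t$ is non-zero,
because $f^{\otimes(n+1)}\neq0$ factors through
$T\otimes Q^{\otimes n}$. Apply Theorem~\ref{RingThm}.
\end{proof}

Such an embedding turns orthogonal joins into sums, so it is a
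group-valued measure. Navara~\cite{Navara94} constructed a non-trivial
orthomodular lattice on which every group-valued measure is zero. That
lattice is therefore not a kernel lattice in any monoidal dagger kernel
category. In particular $\Cat{OMLatGal}$ has no tensor in the sense of
Definition~\ref{MonoidalDef}.

\section{Compound systems and Hilbert spaces}\label{HilbertSec}

A \emph{composite} of orthomodular lattices $L$ and $M$ is an
orthomodular lattice that contains both as subalgebras, in such a way
that each element of $L$ commutes with each element of $M$. Nothing else
is required. For instance, $\Lat(H\otimes K)$ is a composite of
$\Lat(H)$ and $\Lat(K)$, for non-zero Hilbert spaces $H,K$.

\begin{theorem}\label{HilbertThm}
An orthomodular lattice $L$ that has a composite with $\Lat(\RR^{2^m})$
for every $m$ satisfies all identities of $\Lat(\ell^2)$. Hence the
following are equivalent for an identity.
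\begin{enumerate}
\item[(a)] It holds in $\Lat(\ell^2)$.
\item[(b)] It holds in each orthomodular lattice that has a composite
  with every $\Lat(\CC^n)$, for $n\geq1$.
\item[(c)] It holds in each orthomodular lattice that has a composite
  with $\Lat(\ell^2)$.
\end{enumerate}
\end{theorem}

The equivalences follow from the first statement and the embeddings
$\Lat(\RR^n)\to\Lat(\CC^n)\to\Lat(\ell^2)$. We prove the first statement
in the next two subsections.

\subsection{From composites to real algebras}

Let $A=\bigcup_m\Lat((\RR^2)^{\otimes m})$ and
$M=\bigcup_mM_2(\RR)^{\otimes m}$, so that $A$ is the set of projections
of $M$. A non-principal ultraproduct of the given composites is a
composite of $L$ and $A$. Let $N$ be its subalgebra generated by $L$ and
$A$. Each finite subset of $N$ commutes with all but finitely many
tensor factors of $A$. So $N$ has ancillas, and we put $R=R(N)$.

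\begin{lemma}\label{RealLem}
The ring $R$ is an algebra over $\RR$, with $\RR$-linear involution.
Each finite subset of $R$ commutes with unital matrix units of
arbitrarily large size.
\end{lemma}

\begin{proof}
Projections generate $M$ as a ring. Indeed, in $M_2(\RR)$ the products
$E_{11}PE_{11}$, with $P$ a projection, give $\lambda E_{11}$ for all
$\lambda\in[0,1]$, and $E_{12}=2E_{11}PE_{22}$ for a suitable $P$.

A word over $A$ vanishes iff it is zero as a matrix. So $R_0(A)$ maps to
both $M$ and $R$. For $f\in\ZZ\langle A\rangle$ take a test $(\gamma,w)$
in $A$, with qubits in tensor factors not used by $f$. Then $f=0$ in $R$
iff $w$ vanishes, iff $f\otimes\gamma=0$ in $M$, iff $f=0$ in $M$. Hence
the subring of $R$ generated by $A$ is $M$, with its usual involution.
The scalars in $M$ commute with $L$ and $A$, hence with $N$, hence with
$R$. The tensor factors of $M$ supply the matrix units.
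\end{proof}

A \emph{functional} is an $\RR$-linear map $\varphi\colon R\to\RR$; it
is hermitian if $\varphi(x^\dag)=\varphi(x)$. Functionals need not be
positive. We shall arrange positivity on one finite-dimensional subspace
at a time. For a subspace $U\subseteq R$, let $RU$ be the left ideal
that it generates, and let $U^\dag U$ be the span of the products
$u_1^\dag u_2$ with $u_i\in U$.

\begin{lemma}\label{SeparationLem}
Let $U\subseteq W\subseteq R$ be finite-dimensional subspaces with
$W\cap RU=U$. Let $\mu$ be a symmetric bilinear form on $W$, and let
$\varphi_0$ be a hermitian functional with
$\varphi_0(u^\dag u)>\mu(u,u)$ for all non-zero $u\in U$. Then there is
a hermitian functional $\varphi$ that agrees with $\varphi_0$ on
$U^\dag U$ and has $\varphi(w^\dag w)>\mu(w,w)$ for all non-zero
$w\in W$.
\end{lemma}

\begin{proof}
As $\varphi$ ranges over the hermitian functionals agreeing with
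$\varphi_0$ on $U^\dag U$, the forms $\varphi(v^\dag w)-\mu(v,w)$ make
up an affine space of symmetric forms on $W$. Suppose that it misses the
open cone of positive definite forms. A separating hyperplane then
yields $w_1,\ldots,w_m\in W$, not all zero, with
\begin{equation}\label{SeparationEqn}
\textstyle\sum_i\big(\varphi(w_i^\dag w_i)-\mu(w_i,w_i)\big)\leq0
\end{equation}
for all these $\varphi$. An affine function that is bounded above is
constant. So the self-adjoint element $x=\sum_iw_i^\dag w_i$ is killed
by each hermitian functional that kills $U^\dag U$, and thus
$x\in U^\dag U$. Symmetrising and diagonalising its matrix of
coefficients gives $x+\sum_kc_k^\dag c_k=\sum_jd_j^\dag d_j$, with
$c_k,d_j\in U$. By Lemma~\ref{DouglasLem}, each $w_i$ lies in
$W\cap RU=U$. But then (\ref{SeparationEqn}) fails for $\varphi_0$.
\end{proof}

The case $U=0$, $\mu=0$ provides an inner product $\varphi(v^\dag w)$ on
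each finite-dimensional subspace of $R$.

\subsection{From real algebras to Hilbert spaces}

Fix a normal term $t$ and an assignment in $L$ under which $t$ is
non-zero. Within ring expressions, a subterm $s$ stands for its value,
which is a projection of $R$. We define finite-dimensional subspaces
$D_s\subseteq Rs$, with $s\in D_s$, by induction:
$$D_s=\left\{\begin{array}{ll}
\RR s&\mbox{if $s$ is a literal,}\\
(D_{s_1}+D_{s_2})\,s&\mbox{if $s=s_1\wedge s_2$,}\\
\{d\in Rs\mid d(s_1+s_2)\in D_{s_1}+D_{s_2}\}&\mbox{if $s=s_1\vee s_2$.}
\end{array}\right.$$
In the last case put $T=s_1+s_2$. The map $d\mapsto dT$ is injective on
$Rs$, which shows that $D_s$ is finite-dimensional. Indeed, $dT=0$ gives
$\sum_i(ds_i)(ds_i)^\dag=0$, so $ds_1=ds_2=0$ by Lemma~\ref{DouglasLem},
and then $ds=0$.

A \emph{configuration} is a list $W_1,\ldots,W_n$ of finite-dimensional
subspaces of $R$, with an inner product on the external direct sum
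$H_n=W_1\oplus\cdots\oplus W_n$, such that for all $\alpha,\beta$ there
is a functional $\varphi_{\alpha\beta}$ with
$$\inp{\iota_\alpha v}{\iota_\beta w}=\varphi_{\alpha\beta}(v^\dag w)
\qquad(v\in W_\alpha,\ w\in W_\beta).$$
Here $\iota_\alpha$ is the inclusion of the summand. A \emph{probe of
type $s$} is a pair $(\alpha,r)$ with $r\in R$ and
$D_sr\subseteq W_\alpha$. Its \emph{vector} is $\iota_\alpha(sr)$. If
$s=s_1\wedge s_2$, then $(\alpha,sr)$ is a probe of type $s_1$ and of
type $s_2$, in both cases with this same vector. Joins can be treated
approximately.

\begin{lemma}\label{JoinLem}
Given a configuration, a probe $(\alpha,r)$ of type $s=s_1\vee s_2$, and
$\varepsilon>0$, the configuration can be extended by one summand so
that there are probes of types $s_1$ and $s_2$ whose vectors have sum
within distance $\varepsilon$ of $\iota_\alpha(sr)$.
\end{lemma}

\begin{proof}
Put $T=s_1+s_2$, $W=D_{s_1}+D_{s_2}$ and $U=D_sT$. Since $sT=T$ we have
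$U=W\cap RT$. Thus $W\cap RU=U$ and $T\in U$.

As $d\mapsto dT$ is injective on $Rs$, there are functionals
$\psi_\beta$ with $\psi_\beta(dT)=\varphi_{\beta\alpha}(dr)$ for all
$d\in Rs$. Define a linear map $m\colon W\to H_n$ by
$$\inp{\iota_\beta v}{mw}=\psi_\beta(v^\dag w)\qquad(v\in W_\beta).$$
Then $m(dT)=\iota_\alpha(dr)$ for $d\in D_s$. Let
$\mu(v,w)=\inp{mv}{mw}$.

The map $y\mapsto TyT$ is injective on $sRs$. So there is a functional
$\chi$ with $\chi(TyT)=\varphi_{\alpha\alpha}(r^\dag yr)$ for
$y\in sRs$. It satisfies $\chi(u_1^\dag u_2)=\mu(u_1,u_2)$ on $U$, and
this remains true when we replace $\chi$ by its hermitian part. Choose a
hermitian functional $\theta$ with $\theta(u^\dag u)>0$ for non-zero
$u\in U$, scaled so that $\theta(T^2)<\varepsilon^2$. Apply
Lemma~\ref{SeparationLem} to $\varphi_0=\chi+\theta$, obtaining
$\varphi$. The formula
$$\inp{(g,v)}{(h,w)}=\inp{g+mv}{h+mw}+\varphi(v^\dag w)-\mu(v,w)$$
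defines a positive definite inner product on $H_n\oplus W$ that extends
the given one. Its new blocks come from the $\psi_\beta$ and from
$\varphi$, so we have a configuration with $W_{n+1}=W$. The pair
$(n+1,1)$ is a probe of type $s_1$ and of type $s_2$, and the two
vectors have sum $(0,T)$. Its squared distance from
$(mT,0)=\iota_\alpha(sr)$ is $\varphi(T^2)-\mu(T,T)=\theta(T^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{HilbertThm}]
We show that $t$ is non-zero for some assignment in $\Lat(\ell^2)$.
Start with a configuration on $W_1=D_t$, and mark the probe $(1,1)$ of
type $t$. Its vector is non-zero. Whenever a probe of type
$s_1\wedge s_2$ is marked, mark the two probes derived from it above.
For each marked probe of type $s_1\vee s_2$ and each $k\geq1$, apply
Lemma~\ref{JoinLem} with $\varepsilon=1/k$ at some later stage, and mark
the two new probes. Every stage creates only countably many tasks, so
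all tasks can be carried out in one sequence.

Let $H$ be the completion of the union of the spaces $H_n$. It is a
separable real Hilbert space. Assign to the variable $x_i$ the closed
span of the vectors of the marked probes of type $x_i$. These vectors
are orthogonal to the vectors of probes of type $x_i^\perp$, since
$\varphi_{\alpha\beta}(r_1^\dag x_ix_i^\perp r_2)=0$. By induction on
$s$, the vector of each marked probe of type $s$ lies in the value of
$s$ in $\Lat(H)$. For meets this holds because the vector is unchanged,
and for joins because the value is closed. So $t$ is non-zero in
$\Lat(H)$. Finally, $\Lat(H)$ embeds in the complex lattice
$\Lat(\ell^2)$ by tensoring with $\ell^2$ over $\RR$.
\end{proof}

\subsection{The monoidal case}

\begin{corollary}\label{HilbertCor}
Suppose that a monoidal dagger kernel category has, for each $n\geq1$,
an object $H_n$ such that $\Lat(\RR^n)$ embeds in $\KSub(H_n)$, and such
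that $X\otimes H_n\cong0$ only if $X\cong0$. Then all its kernel
lattices satisfy all identities of $\Lat(\ell^2)$.
\end{corollary}

\begin{proof}
For $X\not\cong0$ the lattice $\KSub(X\otimes H_n)$ is a composite of
$\KSub(X)$ and $\Lat(\RR^n)$. The first embeds by the assumption on
$H_n$, and the second because it is simple.
\end{proof}

The objects $H_n$ cannot be left out, since the ring in
Corollary~\ref{MonoidalCor} may have positive characteristic.

\begin{example}\label{CharEx}\upshape
Let $F_n=\mathbb{F}_3(t_1,\ldots,t_n)$, and give
$V_n=(F_n^2)^{\otimes n}$ the tensor product of the diagonal bilinear
forms $\langle1,t_k\rangle$. Comparing the parities of the exponents in
leading monomials shows that this form is anisotropic. Take as objects
the pairs $(n,S)$ with $S$ a subspace of $V_n$. Take all linear maps
between objects with the same $n$, and only zero maps otherwise.
Adjoints give a dagger. To form tensors, shift the variables of the
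second factor and extend scalars to $F_{n+m}$. This is a monoidal dagger
kernel category.

The union $N$ of the subspace lattices of the $V_n$ has ancillas. Let
$(\gamma,w)$ be a test for the integer $3$. Since $R_0(N)$ maps to a
union of matrix rings of characteristic $3$, the word $w$ vanishes. So
$3\gamma$ is an integer combination of vanishing words $w_i$, modulo the
relations $p+p^\perp=1$. Replace each complementary pair of letters by a
variable and its complement. Then
$\gamma^\dag(1)\leq\bigvee_iw_i^\dag(1)$ holds identically in
$\Lat(\ell^2)$, because a vector killed by all $w_i$ is killed by
$\gamma$. It fails in the kernel lattice of $(n,V_n)$ for large $n$.
\end{example}

\section{Compact categories and finite-dimensional Hilbert
spaces}\label{CompactSec}

For dagger compact categories no objects $H_n$ have to be assumed. As
usual, compact categories are symmetric monoidal. Examples with dagger
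kernels include finite-dimensional Hilbert spaces with linear maps, the
same spaces with completely positive maps, and sets with relations.

\begin{theorem}\label{CompactThm}
Let $\Cat{D}$ be a dagger compact category with a zero object and dagger
kernels. Each lattice $\KSub(X)$ satisfies every identity that holds in
all $\Lat(\CC^n)$. In particular, it is modular.
\end{theorem}

Let $t$ be a normal term that is identically zero in all $\Lat(\CC^n)$,
and so in all $\Lat(\RR^n)$ and in $\{0,1\}$. Suppose that $t$ has a
non-zero value $T\to X$ in $\KSub(X)$. We shall reach a contradiction.
Lemma~\ref{FindQubitLem} provides an object $Q$ with a qubit, and a
non-zero map $f\colon Q\to T$. The tensor powers of $f$ show that
$T\otimes X^{\otimes i}\otimes Q^{\otimes j}\not\cong0$ for all $i,j$.
Factors $X^*$ and $Q^*$ may be added as well, because
$Z\otimes Y^*\cong0$ implies $Z\otimes Y\cong0$.

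Take countably many copies of each of $X,X^*,Q,Q^*$, and call them
\emph{wires}. A \emph{system} is a finite set of wires, identified with
their tensor product. Let $N$ be the directed colimit of the lattices
$\KSub(Y)$ over all systems $Y$, and let $N_Y$ be the image of
$\KSub(Y)$. The value of $t$ remains non-zero in $N$, and the $Q$-wires
give ancillas. Put $R=R(N)$, and let $R_Y$ be the subring generated by
$N_Y$. Every finite subset of $R$ lies in some $R_Y$, and disjoint
systems give commuting subrings. Permutations of wires of the same type
act on $N$ and $R$ by automorphisms.

\subsection{Bell projections}

For a system $Y$ we can choose a disjoint system $\bar Y$ of dual wires,
avoiding any given finite set of wires. Let
$\eta\colon I\to\bar Y\otimes Y$ be the unit of the duality. Its image
$b\in N$ is the \emph{Bell projection} of $Y$ and $\bar Y$. The roles of
$Y$ and $\bar Y$ are symmetric.

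\begin{lemma}\label{BellLem}
The Bell projection has the following properties in $R$.
\begin{enumerate}
\item[(a)] If $W$ is disjoint from $\bar Y$, and $x\in R_W$ satisfies
  $xb=0$, then $x=0$.
\item[(b)] For $x\in R_Y$ there is a unique $\bar x\in R_{\bar Y}$ with
  $xb=\bar xb$. The map $x\mapsto\bar x$ is additive, reverses products,
  commutes with $\dag$, and preserves projections.
\item[(c)] If $x\in R_Y$, and $y\in R$ commutes with $R_{\bar Y}$, then
  $bxyb=byxb$.
\item[(d)] For $x\in R_Y$, the element $bxb$ commutes with every
  projection below $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a test $(\gamma,w)$ for $x$ on new $Q$-wires. Then $wb=0$, so
$k=w^\dag(1)$ is orthogonal to $b$. Represent $k$ by a kernel into
$Y\otimes Z$, with $Z$ disjoint from $\bar Y$ and so large that the
orthogonality holds in $\KSub(\bar Y\otimes Y\otimes Z)$. It says
$(\eta^\dag\otimes\id)\circ(\id\otimes k)=0$. This map is a transpose of
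$k$. So $k=0$, hence $w=0$, and $x=0$ by (N2).

(b) The conjugation functor $(-)_*$ of a dagger compact category is a
dagger equivalence, and so preserves kernels and their orthocomplements.
For $p\in\KSub(Y)$ put $\bar p=p_*$. Then
$(\id\otimes\effect{p})\circ\eta=(\effect{\bar p}\otimes\id)\circ\eta$,
and likewise for $p^\perp$. Hence $b$ is orthogonal to
$p\wedge\bar p^\perp$ and to $p^\perp\wedge\bar p$, so that
$pb=p\bar pb=\bar pb$ in $R$. This extends to sums, and to products via
$xyb=x\bar yb=\bar y\bar xb$. Uniqueness is (a), with $Y$ and $\bar Y$
exchanged. The other statements can now be read off.

(c) By (b) and its adjoint, $bxyb=b\bar xyb=by\bar xb=byxb$.

(d) Let $k,l\leq b$ be orthogonal. Represent them by orthogonal kernels
into $\bar Y\otimes Y\otimes Z$, with domains $K$ and $L$, that factor
through $b\otimes\id_Z$. We show that
\begin{equation}\label{DiagonalEqn}
l^\dag\circ(a\otimes\id)\circ k=0\qquad
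\mbox{for every map $a\colon\bar Y\to\bar Y$ in $\Cat{D}$.}
\end{equation}
A map $h\colon L\to\bar Y\otimes Y\otimes Z$ has a transpose
$h^\flat\colon Y\otimes L\to Y\otimes Z$, determined by
$h=(\id\otimes h^\flat)\circ(\eta\otimes\id)$. For
$g\colon K\to\bar Y\otimes Y\otimes Z$ define
$m(h,g)=(\id\otimes h^{\flat\dag})\circ g\colon
K\to\bar Y\otimes Y\otimes L$. Then
\begin{equation}\label{ContractionEqn}
h^\dag\circ(a\otimes\id)\circ g=
(\eta^\dag\otimes\id)\circ(a\otimes\id)\circ m(h,g).
\end{equation}
Factor $\eta=b\circ e$ with $e$ zero-epi. Taking $Z=I$ for a moment, we
have
$$\eta=m(\eta,\eta)=(\id\otimes e^\dag)\circ m(b,b)\circ e.$$
Compose with $\coker(b)$, and cancel the zero-epi $e$ and the zero-mono
$\id\otimes e^\dag$. This gives $(\coker(b)\otimes\id)\circ m(b,b)=0$.
Writing $k=(b\otimes\id)\circ k_0$ and $l=(b\otimes\id)\circ l_0$, we
get
$$m(l,k)=(\id\otimes l_0^\dag)\circ(m(b,b)\otimes\id_Z)\circ k_0.$$
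So $\coker(b)\otimes\id$ kills $m(l,k)$ too, and
$m(l,k)=(b\otimes\id)\circ u$ for some $u$. By~(\ref{ContractionEqn}),
$0=l^\dag\circ k=(e^\dag\otimes\id)\circ u$. Hence $u=0$, and
(\ref{ContractionEqn}) gives (\ref{DiagonalEqn}).

Taking for $a$ a product of maps $\effect{p}$, we find that $lwk$
vanishes for every word $w$ over $N_{\bar Y}$. So $lxk=l\bar xk=0$, and
likewise $kxl=0$. The choice $l=b-k$ proves (d).
\end{proof}

The next lemma excludes the behaviour of Example~\ref{CharEx}.

\begin{lemma}\label{UnitsLem}
For each system $W$ there are matrix units of arbitrarily large size
that commute with $R_W$, such that $xE_{11}=0$ implies $x=0$ for
$x\in R_W$. Consequently $\sum_iw_i^\dag w_i=0$ in $R$ only if all $w_i$
are zero.
\end{lemma}

\begin{proof}
Size $2$ suffices: we can enlarge $W$, repeat the construction, and
multiply the results. Let $Y$ be a single $Q$-wire, with qubit $(p,q)$
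and Bell projection $b$, where $Y$ and $\bar Y$ lie outside $W$. Let
$cR$, with $c$ a projection, be the common right annihilator of
$p-\bar p$ and $q-\bar q$. Then $b\leq c$, and $c$ commutes with $R_W$.
It also commutes with $z=(p-q)^2$, since $z$ commutes with
$p,q,\bar p,\bar q$. As in Lemma~\ref{BellLem}(c), we have $cxyc=cyxc$
for $x,y$ in the ring generated by $p$ and $q$. For $u=pqp^\perp$ one
calculates
$$uu^\dag=z(1-z)\,p,\qquad u^\dag u=z(1-z)\,p^\perp.$$
So $z(1-z)\,c\sigma c=0$, where $\sigma=p-p^\perp$.

If $zy=0$, then $py=qy\in(p\wedge q)R=0$ and
$p^\perp y=q^\perp y\in(p^\perp\wedge q^\perp)R=0$, so $y=0$. The same
argument applies to $1-z=(p-q^\perp)^2$. Hence $c\sigma c=0$. Since
$\sigma^2=1$, we get matrix units
$$E_{11}=c,\qquad E_{12}=c\sigma,\qquad E_{21}=\sigma c,\qquad
E_{22}=\sigma c\sigma.$$
If $x\in R_W$ and $xc=0$, then $xb=0$, so $x=0$ by
Lemma~\ref{BellLem}(a). The last statement follows from the case $n=0$
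of Lemma~\ref{DouglasLem}.
\end{proof}

We call these \emph{matrix units for $W$}.

\subsection{From joins to sums}

In infinite dimensions a join of closed subspaces can be larger than
their sum. We rule this out via a finiteness property of $R$. For finite
von Neumann algebras that property comes from polar decomposition and a
trace. We have no polar decomposition, and use partial traces on two
copies of a system in its place.

\begin{proposition}\label{FiniteProp}
If $f\in R$ and $\LP(f)\leq\RP(f)$, then $\LP(f)=\RP(f)$.
\end{proposition}

\begin{proof}
Adding $1-\RP(f)$ to $f$, we may assume $\RP(f)=1$. We must show that
$k=1-\LP(f)$ is zero. Choose a system $Y_1$ with $f\in R_{Y_1}$ and
$k\in N_{Y_1}$. A permutation of wires takes it to a disjoint system
$Y_2$; let $g$ and $l$ be the images of $f$ and $k$. Choose $\bar Y_1$
and $\bar Y_2$ so that all four systems are disjoint, and let $W$ be
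their union. The two Bell projections give commuting maps
$\tau_1(x)=b_1xb_1$ and $\tau_2(x)=b_2xb_2$. Put
$$\begin{array}{llll}
s_0=f^\dag f,&\quad s_1=ff^\dag+k,&\quad m_0=1,&\quad m_1=1-k,\\
t_0=g^\dag g,&\quad t_1=gg^\dag+l,&\quad n_0=1,&\quad n_1=1-l.
\end{array}$$
By the last statement of Lemma~\ref{UnitsLem}, none of the self-adjoint
elements $s_i$, $t_j$, $s_i+t_j$ is a zero divisor. Because $R_{Y_1}$
and $R_{Y_2}$ commute, $s_it_j$ is a sum of elements $x^\dag x$. So
Lemma~\ref{DouglasLem} applies to
$s_i^2+t_j^2+2s_it_j=(s_i+t_j)^2$. With large enough matrix units for
$W$, and $E=E_{11}$, it gives elements
$$u_{ij}\in ERE\qquad\mbox{with}\qquad u_{ij}(s_i+t_j)=s_iE.$$
Put $v_{ij}=E-u_{ij}$. If $x\in R_W$ satisfies $xs_i=s_{i'}x$ and
$xt_j=t_{j'}x$, then $xu_{ij}=u_{i'j'}x$, as one sees by multiplying
with $s_i+t_j$ on the right. In particular $u_{ij}$ commutes with $s_i$,
$t_j$, $R_{\bar Y_1}$ and $R_{\bar Y_2}$, and
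$$s_iv_{ij}=t_ju_{ij},\qquad gu_{i0}=u_{i1}g,\qquad fv_{0j}=v_{1j}f.$$
Using Lemma~\ref{BellLem}(c) we obtain
$$s_i\,\tau_2(n_1v_{i1})=\tau_2(gg^\dag u_{i1})=\tau_2(g^\dag u_{i1}g)
=\tau_2(t_0u_{i0})=s_i\,\tau_2(n_0v_{i0}).$$
So $\tau_2(n_jv_{ij})$ does not depend on $j$. Symmetrically,
$\tau_1(m_iu_{ij})$ does not depend on $i$. Now
$kl=\sum_{i,j}(-1)^{i+j}m_in_j$ and $E=u_{ij}+v_{ij}$, so
$$\tau_1\tau_2(klE)=\sum_{i,j}(-1)^{i+j}
\Big(\tau_1\big(m_i\,\tau_2(n_jv_{ij})\big)+
\tau_2\big(n_j\,\tau_1(m_iu_{ij})\big)\Big)=0.$$
Hence $klb_1b_2=0$, and two applications of Lemma~\ref{BellLem}(a) give
$kl=0$. If $K$ is the domain of a kernel into $Y_1$ that represents $k$,
this means $K\otimes K\otimes Z\cong0$ for some system $Z$. By (M2) we
get $K\otimes Z\cong0$, and so $k=0$ in $N$.
\end{proof}

\begin{corollary}\label{SumCor}
Let $p,q\in N$, $v\in(p\vee q)R$ and $0\neq u\in R$. Then there is an
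$r\in R$ with $ur\neq0$ and $vr\in pR+qR$.
\end{corollary}

\begin{proof}
Take matrix units for a system $W$ with $p,q,u,v\in R_W$, and put
$$\rho=vE_{11}-pE_{12}-qE_{13},\qquad c=E_{11}\wedge\RP(\rho).$$
If $y\rho(1-c)=0$, then multiplying by $E_{21}$ and $E_{31}$ on the
right gives $yE_{11}p=yE_{11}q=0$. So $yE_{11}(p\vee q)=0$, and
$y\rho=0$. Thus $\rho(1-c)$ and $\rho$ have the same left projection. It
follows that $f=(1-c)\rho^\dag\rho$ has $\RP(f)=\RP(\rho)$. On the other
hand $\LP(f)\leq\RP(\rho)-c$. By Proposition~\ref{FiniteProp}, $c=0$.

Let $k=1-\RP(\rho)$ and $r=E_{11}k$. Then $vr=pE_{12}k+qE_{13}k$. Also
$\LP(r)=E_{11}\wedge c^\perp=E_{11}$, so $ur\neq0$ because
$uE_{11}\neq0$.
\end{proof}

\subsection{From traces to real numbers}

\begin{proposition}\label{GramProp}
Let $e_1,\ldots,e_n\in R$ with $e_1\neq0$. There are vectors
$v_1,\ldots,v_n\in\RR^n$ with $v_1\neq0$ such that, for all integers
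$c_{ij}$,
$$\textstyle\sum_{i,j}c_{ij}\,e_i^\dag e_j=0\quad\Longrightarrow\quad
\sum_{i,j}c_{ij}\inp{v_i}{v_j}=0.$$
\end{proposition}

\begin{proof}
Choose $Y$ with all $e_i\in R_Y$, and a Bell projection $b$ for $Y$.
The proof has three steps.

\emph{The elements $bxb$, for $x\in R_Y$, commute.} Let $g,h$ be two of
them. With matrix units for $Y\cup\bar Y$, put $v=bE_{11}+hE_{21}$ and
$r=hE_{11}-bE_{12}$. Then $rv=0$, so $r\,\LP(v)=0$. Since
$\LP(v)\leq b$, it commutes with $g$ by Lemma~\ref{BellLem}(d). Hence
$0=rgv=(hg-gh)E_{11}$, and $hg=gh$.

So the elements $g_{ij}=b(e_i^\dag e_j+e_j^\dag e_i)b$ generate a
commutative ring $C$ of self-adjoint elements, with unit $b$. We have
$g_{11}\neq0$ by Lemmas~\ref{BellLem}(a) and~\ref{UnitsLem}. Call an
element $v^\dag v$, with $v\in R$, a \emph{norm}. Let $P\subseteq C$
consist of the sums of products of norms that lie in $C$. It contains
all squares of $C$ and is closed under sums and products.

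\emph{One has $-g_{11}^{2m}\notin P$ for all $m\geq1$.} Call a
projection $\beta\leq b$ admissible if it commutes with $C$ and
$g_{11}\beta\neq0$; for instance, $b$ is admissible. Suppose that
$\beta$ is admissible, and that $c_1,c_2\in C$ have
$c_i\beta=w_i^\dag w_i$. We claim that $c_1c_2\beta'$ is a norm for some
admissible $\beta'\leq\beta$. Choose a system $W$ such that $R_W$
contains $C,\beta,w_1,w_2$. Let $b_W$ be a Bell projection for $W$, with
its map $x\mapsto\bar x$, and put
$$d=c_2\beta-\overline{c_2\beta},\qquad
\beta'=\beta\wedge\RP(d)^\perp.$$
Both $C$ and $\beta$ commute with $d$, so $C$ commutes with $\beta'$.
From $d\beta b_W=0$ we get $\beta'b_W=\beta b_W$. Hence
$g_{11}\beta'b_W=g_{11}\beta b_W\neq0$, and $\beta'$ is admissible. For
$z=w_1\,\bar w_2^\dag\,\beta'$ we have
$$z^\dag z=\beta'\,(c_1\beta)\,\overline{c_2\beta}\,\beta'
=c_1c_2\beta',$$
which proves the claim. Note that if $c\in C$ and $c\beta$ is a norm,
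then $c\beta'=\beta'(c\beta)\beta'$ is still a norm.

Now suppose $g_{11}^{2m}+\pi=0$ with $\pi\in P$. Finitely many
applications of the claim give an admissible $\beta$ for which
$\pi\beta$ is a sum of norms. Lemma~\ref{UnitsLem} then gives
$(g_{11}\beta)^m=0$. Since $g_{11}\beta$ is self-adjoint, it is zero,
which contradicts admissibility.

\emph{Passing to $\RR$.} The formal
Positivstellensatz~\cite[Proposition~4.4.1]{BochnakCR98} says that,
under the condition just proved, there is a ring homomorphism $\chi$
from $C$ to an ordered field $F$ with $\chi(P)\geq0$ and
$\chi(g_{11})\neq0$. We may take $F$ to be the field of fractions of
$\chi(C)$. For $c_i\in C$ the element $2\sum_{i,j}c_ic_jg_{ij}$ equals
$v^\dag v$ with $v=2\sum_ie_ic_i$, and so lies in $P$. Hence the matrix
$\chi(g_{ij})$ is positive semidefinite over $F$. Over the real closure
of $F$ it is therefore the Gram matrix of $n$ vectors, the first of
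which is non-zero. If $\sum c_{ij}e_i^\dag e_j=0$, then
$\sum c_{ij}g_{ij}=0$, so these vectors satisfy the required relations.
The relations form a finitely generated subgroup of $\ZZ^{n\times n}$.
By Tarski's transfer principle for real closed
fields~\cite{BochnakCR98}, such vectors also exist in $\RR^n$.
\end{proof}

It remains to witness $t\neq0$ by finitely many vectors, in the way that
is familiar for modular ortholattices of subspaces,
cf.~\cite{HerrmannR00}.

\begin{proof}[Proof of Theorem~\ref{CompactThm}]
Identify each occurrence $s$ of a subterm of $t$ with its value in $N$.
We choose elements $e_s\in sR$, with $e_t\neq0$, such that
$$e_s=e_{s_1}=e_{s_2}\ \mbox{ if }s=s_1\wedge s_2,\qquad
e_s=e_{s_1}+e_{s_2}\ \mbox{ if }s=s_1\vee s_2.$$
Start with $e_t=t$ and work downwards. At a meet, copy the element. At a
join $s$, apply Corollary~\ref{SumCor} with $v=e_s$ and $u=e_t$,
multiply all elements chosen so far by $r$ on the right, and decompose
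$e_sr$. For leaves $s_1=x_i$ and $s_2=x_i^\perp$ we have
$e_{s_1}^\dag e_{s_2}=0$.

A linear relation $y=0$ between the $e_s$ gives a relation $y^\dag y=0$
of the kind in Proposition~\ref{GramProp}. So there are vectors
$v_s\in\RR^n$, with $v_t\neq0$, that satisfy the same linear equations
and orthogonality relations. Assign to $x_i$ the span of the vectors at
the leaves labelled $x_i$. By induction, $v_s$ lies in the value of $s$
in $\Lat(\RR^n)$. Hence $t$ is non-zero in $\Lat(\RR^n)$, contrary to
our assumption.
\end{proof}

\begin{corollary}\label{DecidableCor}
An identity holds in the kernel lattices of all dagger compact
categories with dagger kernels iff it holds in all $\Lat(\CC^n)$. The
set of these identities is decidable.
\end{corollary}

\begin{proof}
Finite-dimensional Hilbert spaces form such a category, so
Theorem~\ref{CompactThm} gives the first statement. The common
equational theory of the $\Lat(\CC^n)$ is decidable
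by~\cite{Herrmann10}.
\end{proof}

\section{Conclusions}\label{ConclusionSec}

Foulis attached a semigroup to each orthomodular lattice, and dagger
kernel categories put that construction in a categorical setting. We
have seen that tensors lead from semigroups to rings. They also account
for the equational logic of Hilbert space: composites with ordinary
quantum systems give the infinite-dimensional logic, and compactness
gives the finite-dimensional one. Three questions are left open.
\begin{itemize}
\item Example~\ref{CharEx} shows that monoidal dagger kernel categories
  in general satisfy fewer identities than $\Lat(\ell^2)$. Are their
  identities exactly those of the projection lattices of Rickart
  $*$-rings?

\item Theorem~\ref{HilbertThm} uses quantum systems of unbounded
  dimension. Is a composite with a single $\Lat(\CC^n)$ already enough,
  for some fixed $n$?

\item Our results linearise the kernel lattices and leave the other
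  morphisms aside. Is there a corresponding representation of a
  monoidal dagger kernel category as a whole, with morphisms acting on
  kernels as completely positive maps act on supports?
\end{itemize}

\end{document}
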